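\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bH{\mathbb{H}}
\def\bR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[Sharp $L_p$-solvability]{Sharp $L_p$-solvability of time fractional parabolic equations with coefficients measurable in time and space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when non-divergence form parabolic equations with a time derivative of order $\alpha\in(0,1]$ are solvable in Sobolev spaces without any regularity of the coefficients. In two space dimensions we give a necessary and sufficient condition on the eigenvalues of the coefficient matrix. When it is violated, solvability fails for every $p$. In each dimension we find the critical ellipticity ratio for $L_2$-solvability, which equals $9$ in the plane. Under a Cordes type condition with constant $k$, we prove solvability in the optimal range $1+k<p<1+1/k$, for all dimensions and all $\alpha$.
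\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
L_au:=-\partial_t^\alpha u+a^{ij}(t,x)D_{ij}u=f
\end{equation}
in $(0,T)\times\bR^d$ with zero initial data. Here $\alpha\in(0,1]$, $\partial_t^1u=u_t$, and for $\alpha<1$
$$
\partial_t^\alpha u(t,x)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}u_t(s,x)\,ds
$$
is the Caputo derivative. The matrix $a$ is symmetric, bounded, and uniformly elliptic, and it is only measurable in all of its variables. We ask when \eqref{eq} has, for each $f\in L_p$, a unique solution with $\partial_t^\alpha u,\,D^2u\in L_p$.

We prove three results.

First, let $d=2$, and let the eigenvalues $\lambda_1\ge\lambda_2$ of $a$ range over a compact set $\cS$. Then there is an exponent $p$ for which all such equations are solvable if and only if
\begin{equation}\label{plane}
\max_{\cS}\big(\sqrt{\lambda_1}-\sqrt{\lambda_2}\big)<\min_{\cS}\big(\sqrt{\lambda_1}+\sqrt{\lambda_2}\big).
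\end{equation}
If \eqref{plane} fails, one diagonal matrix function with three values violates the a priori estimate for all $p\in(1,\infty)$ at once.

Second, for every $d\ge2$ we compute the number $K_d$ such that all equations with $I\le a\le KI$ are solvable in $L_2$ if and only if $K<K_d$. The first values are $K_2=9$, $K_3=4$, and $K_4=3$. In these three dimensions no exponent $p$ survives at the critical ratio.

Third, if $a$ satisfies a Cordes type condition with a constant $k\in(0,1)$, then \eqref{eq} is solvable whenever
\begin{equation}\label{range}
1+k<p<1+1/k .
\end{equation}
This interval depends neither on $d$ nor on $\alpha$, and under our condition neither endpoint can be included.

The known $L_p$-theory for $\alpha<1$ relies on some regularity of $a$. Kim, Kim, and Lim \cite{KKL} treated coefficients which are uniformly continuous in $x$ and piecewise continuous in $t$. Dong and Kim \cite{DK19} removed all regularity in $t$, assuming small mean oscillations in $x$. They later added weights and mixed norms \cite{DK21}, and allowed most of the coefficients to be rough in one spatial direction as well \cite{DK23}. As they point out in \cite{DK19}, an example of Krylov \cite{Kr16} shows that regularity in $x$ cannot be dropped for all $p$. Our results describe what remains true when it is dropped.

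For $\alpha=1$ and for elliptic equations, this question goes back to Cordes \cite{Co} and Talenti \cite{Ta}. The sufficiency of the Cordes condition for $p=2$ is classical, and Campanato \cite{Ca} extended it to a non-explicit neighborhood of $2$. See \cite{MPS,Do} for parabolic versions. A radial example shows that the elliptic condition cannot be weakened \cite{Ta}. Its ellipticity ratio is $2(d-1)/(d-2)$, which equals $K_d$ for $d=3,4,5$, and it only concerns $p\le2$. For much larger ratios, Le, Sun, and Tran \cite{LST} recently showed that even gradient bounds fail in three dimensions. For elliptic equations in the plane, the sharp exponents come from quasiconformal mappings \cite{AIS,AFS}. Parabolic equations in the plane were solved for $p$ near $2$ by Krylov \cite{Kr70} and by Dong and Krylov \cite{DKr}, under the additional assumption that the trace of $a$ is constant or regular in $x$. When $d=\alpha=1$, Dong and Li \cite{DL} found the order of the length of the solvability interval, but not its endpoints. To our knowledge, for $d\ge2$ the three results above are new also when $\alpha=1$, apart from the classical parts just mentioned.

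The proof of \eqref{range} rests on Theorem \ref{thm:extra}, which turns an $L_2$-estimate with constant $1$ into an $L_p$-estimate with Burkholder's constant $p^*-1$. Covering arguments, such as the level set argument of \cite{DK19}, do not preserve constants. We split the right-hand side by means of a vector-valued obstacle problem instead. Such a splitting is known in potential theory as partial balayage \cite{GS}, and we take the idea of using it in place of the Calder\'on--Zygmund decomposition from Ouyang, Spector, and Stockdale \cite{OSS}. We combine it with a function of Burkholder \cite{Bu} and an integral identity found in the work of Baernstein and Montgomery-Smith \cite{BM}. For $\alpha<1$, the Caputo derivative does not vanish on the coincidence set. The resulting error is exactly compensated by an additional term in Kato's inequality.

The counterexamples use laminates, a method developed in \cite{Tar,CFM,AFS} and recently applied to non-divergence form equations in \cite{DL,CTW}. At high frequencies, $\partial_t^\alpha u$ can be made to oscillate independently of the derivatives $D_{ii}u$. An a priori estimate therefore forces the existence of a separately concave function with prescribed signs. We rule out such functions by two cycles of convex splittings, similar to Tartar's configuration \cite{Tar}. One cycle excludes $p\le2$ and the other excludes $p\ge2$.

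Section \ref{sec2} contains the statements. The obstacle problem is solved in Section \ref{sec3}. We prove the positive results in Section \ref{sec4} and the negative results in Section \ref{sec5}. The Appendix shows how to realize laminates by smooth functions.

\section{Notation and main results}\label{sec2}

We fix $\alpha\in(0,1]$ and $T\in(0,\infty)$, and write $\bR^d_T=(0,T)\times\bR^d$. The norm of $L_p=L_p(\bR^d_T)$ is $\|\cdot\|_p$, and the inner product of $L_2$ is $(\cdot,\cdot)$. For vectors and matrices, $|\cdot|$ is the Euclidean norm of the entries. We set $p^*=\max\{p,p/(p-1)\}$, so that \eqref{range} means $k(p^*-1)<1$.

Let $\cD$ consist of the restrictions to $\bR^d_T$ of functions in $C_0^\infty((0,\infty)\times\bR^d)$. We denote by $\bH_p$ the closure of $\cD$ in the norm
$$
\|\partial_t^\alpha u\|_p+\|u\|_p+\|Du\|_p+\|D^2u\|_p .
$$
For $\alpha<1$, this is the space $\bH^{\alpha,2}_{p,0}(\bR^d_T)$ of \cite{DK19}. The same symbols are used for vector-valued functions, on which $L_a$ acts componentwise.

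A \emph{coefficient} is a measurable, bounded, uniformly positive definite, symmetric matrix function on $\bR^d_T$. We say that $L_a$ is \emph{$L_p$-solvable} if $L_a:\bH_p\to L_p$ is bijective. We use the following known fact, which is \cite[Theorem 2.1]{DK19} for $\alpha<1$ and is contained in \cite{Kr07} for $\alpha=1$:
\begin{equation}\label{known}
\text{if $b=b(t)$ is a coefficient, then $L_b$ is $L_p$-solvable for all $p\in(1,\infty)$.}
\end{equation}
By the open mapping theorem, $L_p$-solvability implies that, for some $N$,
\begin{equation}\label{est}
\|\partial_t^\alpha u\|_p+\|D^2u\|_p\le N\big(\|L_au\|_p+\|u\|_p\big)
\quad\text{for all }u\in C_0^\infty((0,T)\times B_1).
\end{equation}
Our negative results say that even \eqref{est} is false, whatever $N$ is.

We begin with the plane.

\begin{theorem}\label{thm:plane}
Let $d=2$, and let $\cS\subset\{(\lambda_1,\lambda_2):\lambda_1\ge\lambda_2>0\}$ be nonempty and compact.

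(i) If \eqref{plane} holds, then there is $k=k(\cS)\in(0,1)$ such that $L_a$ is $L_p$-solvable for every coefficient $a$ with eigenvalues in $\cS$ and every $p$ satisfying \eqref{range}.

(ii) If \eqref{plane} does not hold, then there is a diagonal coefficient $a$, with at most three values and with eigenvalues in $\cS$, for which \eqref{est} fails for every $p\in(1,\infty)$.
\end{theorem}

Set $K_2=9$. For $d\ge3$, let $J$ be the unique integer with the parity of $d$ such that $|J-\sqrt d|<1$, and set
\begin{equation}\label{Kd}
K_d=\frac{\beta+1}{\beta-1},\qquad \beta=\frac{J+\sqrt{(d-1)(d^2-J^2)}}{d}.
\end{equation}
Thus $K_3=4$, $K_4=3$, and $K_5=8/3$. If $d$ is a perfect square, then $\beta=\sqrt d$.

\begin{theorem}\label{thm:ratio}
Let $d\ge2$.

(i) If $1\le K<K_d$, then there is $k=k(d,K)\in(0,1)$ such that $L_a$ is $L_p$-solvable whenever $I\le a\le KI$ and $p$ satisfies \eqref{range}.

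(ii) There is a diagonal coefficient $a$ with $I\le a\le K_dI$ for which \eqref{est} fails for every $p\in(1,2]$. If $d\le4$, it fails for every $p\in(1,\infty)$.
\end{theorem}

To quantify $k$, we introduce the bilinear form
$$
[X,Y]=\frac1d\,\tr X\,\tr Y-\tr(XY)
$$
on symmetric $(d+1)\times(d+1)$ matrices. It is positive on the identity and negative on nonzero traceless matrices, so it has Lorentzian signature. Given a constant $\gamma>0$ and a $d\times d$ matrix $a$, we write $\hat a=\diag(\gamma,a)$.

\begin{assumption}[$k$]\label{ass}
There are a constant $\gamma>0$ and a constant coefficient $b$ such that $[\hat b,\hat b]>0$ and, almost everywhere,
$$
[\hat a,\hat a]\,[\hat b,\hat b]\ge(1-k^2)\,[\hat a,\hat b]^2 .
$$
\end{assumption}

For $b=\gamma I$, this is the classical parabolic Cordes condition, written as
\begin{equation}\label{cordes}
\frac{\gamma^2+|a|^2}{(\gamma+\tr a)^2}\le\frac{d+k^2}{d(d+1)} .
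\end{equation}
Other choices of $b$ can give a smaller value of $k$.

\begin{theorem}\label{thm:range}
Let $d\ge1$ and $k\in(0,1)$, and let $a$ be a coefficient satisfying Assumption \ref{ass} $(k)$. If $1+k<p<1+1/k$, then for each $f\in L_p$ the equation \eqref{eq} has a unique solution $u\in\bH_p$, and
\begin{equation}\label{mainest}
\|\partial_t^\alpha u\|_p+\|D^2u\|_p\le\frac{Np^*}{1-k(p^*-1)}\|f\|_p ,
\end{equation}
where $N=N(d,\gamma,b)$.
\end{theorem}

\begin{theorem}\label{thm:opt}
Let $d\ge1$ and $k\in(0,1)$.

(i) There is a coefficient satisfying Assumption \ref{ass} $(k)$ for which \eqref{est} fails for every $p\in(1,1+k]\cup[1+1/k,\infty)$.

(ii) There is a coefficient satisfying \eqref{cordes} for which \eqref{est} fails for every $p\in(1,1+k]$.
\end{theorem}

In the plane we obtain the following explicit range.

\begin{corollary}\label{cor}
Let $d=2$, $1<K<9$, and $k=2(\sqrt K-1)/(\sqrt K+1)$. If $I\le a\le KI$, then $L_a$ is $L_p$-solvable for $1+k<p<1+1/k$. For one such coefficient, \eqref{est} fails for all $p\in(1,1+k]$ and all $p\ge1+1/k+k/4$.
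\end{corollary}

\begin{remark}
We do not determine the exact upper endpoint in Corollary \ref{cor}, nor under the special condition \eqref{cordes} when $d\ge2$. For $d\ge5$, we do not decide whether some exponents $p>2$ survive at $K=K_d$.
\end{remark}

\section{Auxiliary results}\label{sec3}

In this section $b=b(t)$ is a coefficient, and functions take values in $\bR^n$. The first lemma is a form of Kato's inequality. It will be important that it holds for every selection from the subdifferential.

\begin{lemma}\label{lem:kato}
Let $\Theta:\bR^n\to[0,\infty)$ be convex with $\Theta(0)=0$. Let $\psi\in\bH_2$ and $\sigma\in L_2$ satisfy $\sigma\in\partial\Theta(\psi)$ almost everywhere. Then
$$
(\sigma,\partial_t^\alpha\psi)\ge0,\qquad(\sigma,L_b\psi)\le0 .
$$
\end{lemma}

\begin{proof}
By convexity, $0\le\Theta(\psi)\le\sigma\cdot\psi$, so that $\Theta(\psi)\in L_1$. We extend all functions by zero to $t<0$. For $r\ge0$,
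\begin{equation}\label{shift}
\big(\sigma,\psi-\psi(\cdot-r,\cdot)\big)\ge\int_{\bR^d_T}\big[\Theta(\psi(t,x))-\Theta(\psi(t-r,x))\big]\,dx\,dt\ge0 .
\end{equation}
Let $\pi_s$ be the probability measure on $[0,\infty)$ with Laplace transform $e^{-sz^\alpha}$, and set $M_s\phi=\int\phi(\cdot-r,\cdot)\,\pi_s(dr)$. The operators $M_s$ are contractions in $L_2$, and they converge strongly to the identity as $s\to0$. The function $\psi$ is the Riemann--Liouville integral of order $\alpha$ of $\partial_t^\alpha\psi$, and
$$
(1-e^{-sz^\alpha})z^{-\alpha}=\int_0^se^{-rz^\alpha}\,dr .
$$
Taking Laplace transforms in $t$, we see that $\psi-M_s\psi=\int_0^sM_r\partial_t^\alpha\psi\,dr$. Now \eqref{shift} gives $(\sigma,\psi-M_s\psi)\ge0$. We divide by $s$ and let $s\to0$ to get the first inequality.

In the same way, for almost every $t$ and all $y\in\bR^d$ and $\varepsilon>0$,
$$
\int_{\bR^d}\sigma(t,x)\cdot\big(\psi(t,x+\varepsilon y)+\psi(t,x-\varepsilon y)-2\psi(t,x)\big)\,dx\le0 .
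$$
Hence $\int\sigma\cdot y_iy_jD_{ij}\psi\,dx\le0$. Since $b(t)$ is a sum of matrices $y\otimes y$, the second inequality follows.
\end{proof}

Taking $\Theta=|\cdot|^2/2$ and $\psi=\sigma=Du$, we recover the following inequality from the proof of \cite[Proposition 4.1]{DK19}:
\begin{equation}\label{sign}
(\partial_t^\alpha u,\Delta u)\le0,\qquad u\in\cD .
\end{equation}

\begin{lemma}[Obstacle problem]\label{lem:obst}
For each $f\in L_2$, there is $\psi\in\bH_2$ such that the function $g=f+L_b\psi$ and the set $E=\{\psi\ne0\}$ have the following properties: $|g|\le1$, $|g|=1$ on $E$, and
\begin{equation}\label{mass}
|E|+\int_{E^c}|f-g|\le\int_E|f|<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{known}, the operator $G=(-L_b)^{-1}$ is bounded in $L_2$. By Lemma \ref{lem:kato} with $\Theta=|\cdot|^2/2$, we have $(G\phi,\phi)\ge0$. Let $\cK=\{\phi\in L_2:|\phi|\le1\}$, which is a closed convex set. For $\varepsilon>0$ the operator $G+\varepsilon$ is coercive. Stampacchia's theorem \cite{LS} therefore gives $g_\varepsilon\in\cK$ with
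\begin{equation}\label{VI}
(Gg_\varepsilon+\varepsilon g_\varepsilon-Gf,\ \phi-g_\varepsilon)\ge0\quad\text{for all }\phi\in\cK .
\end{equation}
This says that $g_\varepsilon$ is the projection of $\psi_\varepsilon:=\varepsilon^{-1}G(f-g_\varepsilon)$ onto $\cK$. Thus $g_\varepsilon=\nabla\Theta(\psi_\varepsilon)$, where $\Theta(y)=|y|^2/2$ for $|y|\le1$ and $\Theta(y)=|y|-1/2$ otherwise. Lemma \ref{lem:kato} gives $(g_\varepsilon,f-g_\varepsilon)\ge0$, and so $\|g_\varepsilon\|_2\le\|f\|_2$.

Let $g\in\cK$ be a weak limit of $g_\varepsilon$ along a sequence $\varepsilon\to0$, and set $\psi=G(f-g)$. The functional $\phi\mapsto(G\phi,\phi)$ is convex and continuous, hence weakly lower semicontinuous. So \eqref{VI} yields $(\psi,\phi-g)\le0$ for all $\phi\in\cK$. We take $\phi=\psi/\max\{|\psi|,\varepsilon\}$ and let $\varepsilon\to0$ to get $\int|\psi|\le(\psi,g)<\infty$. Therefore $g=\psi/|\psi|$ on $E$. Since $g\in L_2$, we have $|E|<\infty$, and then $\int_E|f|<\infty$.

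Finally, we apply Lemma \ref{lem:kato} with $\Theta=|\cdot|$. Let $\sigma=g$ on $E$, let $\sigma=(g-f)/|g-f|$ on $E_\varepsilon:=\{|g-f|>\varepsilon\}\setminus E$, and let $\sigma=0$ elsewhere. Then $\sigma\in L_2$, $\sigma\in\partial\Theta(\psi)$, and
$$
0\ge(\sigma,g-f)\ge|E|-\int_E|f|+\int_{E_\varepsilon}|g-f| .
$$
Letting $\varepsilon\to0$ proves \eqref{mass}.
\end{proof}

For $y\in\bR^n$ and $z\in\bR^{n'}$, define Burkholder's function
$$
U(y,z)=\begin{cases}|y|^2-|z|^2&\text{if }|y|+|z|\le1,\\ 2|y|-1&\text{otherwise.}\end{cases}
$$
Its properties below are known (see \cite{Bu,BM}). We include the short verification.

\begin{lemma}\label{lem:U}
(i) We always have $U(y,z)\ge2|y|-1$. If $|y|\le1$, then $U(y,z)\ge|y|^2-|z|^2$.

(ii) We have $|U(y,z)-U(y',z')|\le2\max\{|y-y'|,|z-z'|\}$.

(iii) If $1<p<2$, then $\int_0^\infty\lambda^{p-1}|U(y/\lambda,z/\lambda)|\,d\lambda\le N(p)(|y|+|z|)^p$, and
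$$
\int_0^\infty\lambda^{p-1}U(y/\lambda,z/\lambda)\,d\lambda\le\frac{2p^{p-3}}{2-p}\big((p^*-1)^p|y|^p-|z|^p\big).
$$
\end{lemma}

\begin{proof}
The first expression for $U$ minus the second equals $(1-|y|)^2-|z|^2$. This gives (i) and the continuity of $U$. As a function of $(|y|,|z|)$, $U$ has partial derivatives whose absolute values add up to at most $2$. This gives (ii).

In (iii), we split the integrals at $\lambda=|y|+|z|$. This proves the first bound and shows that the second integral equals
$$
\frac2{p(2-p)}\big((p^*-1)|y|-|z|\big)(|y|+|z|)^{p-1}.
$$
By homogeneity, it remains to check that
$$
\varphi(s):=(p^*-1)^ps^p-(1-s)^p-p^{2-p}(p^*s-1)\ge0\quad\text{on }[0,1].
$$
We have $\varphi=\varphi'=0$ at $s=1/p^*<1/2$. The function $\varphi''$ is decreasing, and it is positive at $1/2$. Hence it suffices to have $\varphi(1)\ge0$, that is, $(p-1)^{p-1}p^{2-p}\le1$. This follows from the weighted inequality of arithmetic and geometric means, since $(p-1)^2+(2-p)p=1$.
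\end{proof}

\section{$L_p$-estimates}\label{sec4}

\begin{theorem}\label{thm:extra}
Let $b=b(t)$ be a coefficient, and let
$$
\cB u=B^0\partial_t^\alpha u+B^{ij}D_{ij}u,
$$
where $B^0$ and $B^{ij}$ are constant $n'\times n$ matrices and $B^0$ has operator norm at most $1$. Assume that $b$ is constant or that $B^0=0$. If $\|\cB u\|_2\le\|L_bu\|_2$ for all $\bR^n$-valued $u\in\cD$, then
\begin{equation}\label{extra}
\|\cB u\|_p\le(p^*-1)\|L_bu\|_p
\end{equation}
for all $p\in(1,\infty)$ and all $\bR^n$-valued $u\in\bH_p$.
\end{theorem}

\begin{proof}
By density, the hypothesis holds on $\bH_2$, and we may assume that $u\in\cD$.

{\em Step 1: $p<2$.} Let $f=L_bu$, and take $\psi$, $g$, and $E$ from Lemma \ref{lem:obst}. The function $v=u+\psi$ satisfies $L_bv=g$. For almost every $t$ we have $\psi(t,\cdot)\in W^2_2(\bR^d)$, so $D^2\psi=0$ almost everywhere on $E^c=\{\psi=0\}$. Thus, on $E^c$,
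$$
f-g=\partial_t^\alpha\psi,\qquad|\cB v-\cB u|=|B^0\partial_t^\alpha\psi|\le|f-g| .
$$
By Lemma \ref{lem:U} (ii) and (i), we have on $E^c$
$$
U(f,\cB u)\ge U(g,\cB v)-2|f-g|\ge|g|^2-|\cB v|^2-2|f-g| .
$$
On $E$ we use $U(f,\cB u)\ge2|f|-1$. We integrate, apply \eqref{mass}, and recall that $|g|=1$ on $E$. This gives
$$
\int_{\bR^d_T}U(f,\cB u)\ge|E|+\int_{E^c}\big(|g|^2-|\cB v|^2\big)\ge\|g\|_2^2-\|\cB v\|_2^2\ge0 .
$$
Now replace $u$ by $u/\lambda$, multiply by $\lambda^{p-1}$, and integrate over $\lambda>0$. The functions $f$ and $\cB u$ are bounded with bounded support, so Fubini's theorem applies. Lemma \ref{lem:U} (iii) gives \eqref{extra}.

{\em Step 2: $p>2$.} Set $\{u,v\}=\int_{\bR^d_T}u(t,x)\cdot v(T-t,x)\,dx\,dt$. The operators $\partial_t^\alpha$ and $D_{ij}$ map $\cD$ into itself, commute, and are symmetric for this pairing. Let $\check b(t)=b(T-t)$, and let $\cB'$ be obtained from $\cB$ by transposing its matrices. Since $b$ is constant or $B^0=0$, integration by parts gives
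$$
\{\cB u,L_{\check b}v\}=\{L_bu,\cB'v\}
$$
for $\bR^n$-valued $u\in\cD$ and $\bR^{n'}$-valued $v\in\cD$. By \eqref{known}, the sets $L_b\cD$ and $L_{\check b}\cD$ are dense in every $L_q$, $1<q<\infty$. Hence the identity shows that $\|\cB'v\|_2\le\|L_{\check b}v\|_2$. We apply Step 1 to $\cB'$ and $\check b$ with the exponent $p/(p-1)$, and use the identity once more to obtain \eqref{extra}.
\end{proof}

\begin{remark}
If $b(t)\ge\delta I$, then \eqref{sign} and integration by parts give $(L_bu,\Delta u)\ge\delta\|D^2u\|_2^2$ and $\|\Delta u\|_2=\|D^2u\|_2$. Theorem \ref{thm:extra} thus makes the Hessian estimate of \cite[Theorem 2.1]{DK19} explicit:
$$
\|D^2u\|_p\le(p^*-1)\,\delta^{-1}\|L_bu\|_p .
$$
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:range}]
For $u\in\cD$, set
$$
H=\diag(-\gamma^{-1}\partial_t^\alpha u,\,D^2u),\qquad W=(\tr H)I-H .
$$
Since $\tr W=d\tr H$, the map $H\mapsto W$ is invertible, and $[X,W]=\tr(XH)$ for all $X$. In particular,
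\begin{equation}\label{W}
[\hat a,W]=L_au,\qquad[W,W]=(\Delta u)^2-|D^2u|^2-2\gamma^{-1}\partial_t^\alpha u\,\Delta u .
\end{equation}
By \eqref{sign}, the integral of $[W,W]$ over $\bR^d_T$ is nonnegative.

Let $c=[\hat b,\hat b]^{1/2}$, and let $\Pi X=X-c^{-2}[X,\hat b]\,\hat b$. The signature of the form is Lorentzian, so $|Y|_*=(-[Y,Y])^{1/2}$ is a Euclidean norm on the range of $\Pi$. We identify this range with $\bR^{n'}$ and set $\cB u=c\,\Pi W$. Then
$$
|\cB u|_*^2=|L_bu|^2-c^2[W,W].
$$
Hence $\|\cB u\|_2\le\|L_bu\|_2$. This identity is algebraic in $(\partial_t^\alpha u,D^2u)$, and substituting the value $(1,0)$ shows that $B^0$ has norm $1$. So Theorem \ref{thm:extra} applies.

Write $\hat a=\mu\hat b+\Pi\hat a$, where $\mu=c^{-2}[\hat a,\hat b]$. Assumption \ref{ass} $(k)$ is equivalent to
\begin{equation}\label{ball}
|\Pi\hat a|_*\le kc|\mu| .
\end{equation}
The function $\mu$ is bounded. By \eqref{ball} we also have $\gamma\le|\hat a|\le N|\mu|$, where $N=N(d,\gamma,b)$. From \eqref{W},
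$$
L_au=\mu L_bu+c^{-1}[\Pi\hat a,\cB u].
$$
Together with \eqref{ball} and \eqref{extra}, this gives
$$
\|\mu^{-1}L_au-L_bu\|_p\le k\|\cB u\|_p\le k(p^*-1)\|L_bu\|_p
$$
for $u\in\cD$, and hence for $u\in\bH_p$. Since $k(p^*-1)<1$, \eqref{known} and the Neumann series show that $L_a$ is $L_p$-solvable, with
$$
\|L_bu\|_p\le\big(1-k(p^*-1)\big)^{-1}\|\mu^{-1}L_au\|_p .
$$
Finally, $|H|\le N(|L_bu|+|\cB u|_*)$, and \eqref{mainest} follows from \eqref{extra}.
\end{proof}

\begin{remark}
We record two special cases, for which we claim no priority. If $d=\alpha=1$ and $\delta\le a\le\delta^{-1}$, then $k=(1-\delta)/(1+\delta)$, and the endpoints of \eqref{range} are the exponents $2/(1\pm\delta)$ of the counterexamples in \cite{DL}. Also, take $\alpha=1$, $b=I$, $B^0=0$, and $u=\zeta(t/T)v(x)$ in Theorem \ref{thm:extra}, and let $T\to\infty$. This gives the same statement for the Laplacian. For $d=n=n'=2$ and $\cB=4\partial_z^2$, it is the bound $p^*-1$ for the Beurling transform conjectured by Iwaniec \cite{Iw}.
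\end{remark}

\begin{proof}[Proof of Theorems \ref{thm:plane} (i) and \ref{thm:ratio} (i)]
It suffices to find $\gamma>0$ such that $[\hat a,\hat a]>0$ for all admissible matrices $a$. Indeed, by compactness \eqref{cordes} then holds with some $k\in(0,1)$, and Theorem \ref{thm:range} applies.

When $d=2$,
\begin{equation}\label{heron}
\begin{split}
2[\hat a,\hat a]&=2\gamma(\lambda_1+\lambda_2)-\gamma^2-(\lambda_1-\lambda_2)^2\\
&=\Big(\big(\sqrt{\lambda_1}+\sqrt{\lambda_2}\big)^2-\gamma\Big)\Big(\gamma-\big(\sqrt{\lambda_1}-\sqrt{\lambda_2}\big)^2\Big).
\end{split}
\end{equation}
We choose $\sqrt\gamma$ strictly between the two sides of \eqref{plane}. For $I\le a\le KI$, the condition \eqref{plane} reads $\sqrt K-1<2$, that is, $K<9$.

Now let $d\ge3$. Set
$$
R=\Big(\frac{d^2-J^2}{d-1}\Big)^{1/2},\qquad m=\frac{d-J}2,
$$
so that $d\beta=J+(d-1)R$. The definition of $J$ gives $J\ge1$ and
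$$
(J-1)^2\le d-1,\qquad d+1\le(J+1)^2 .
$$
We also have $J^2\le2d-1$. This is clear for $J\le2$, and for $J\ge3$ it follows from $J^2\le2(J-1)^2+1$. Since $R^2=d+(d-J^2)/(d-1)$, we get $d-1\le R^2\le d+1$. Consequently,
\begin{equation}\label{RJ}
|R-J|\le1,\qquad\beta>1,\qquad1\le m<d .
\end{equation}

Let $\lambda^l\in\bR^d$ have its first $l$ entries equal to $\beta+1$ and the others equal to $\beta-1$. For $l=m+s$, a direct computation gives
\begin{equation}\label{sums}
\sum_i\lambda^l_i=(d-1)R+2s,\qquad|\lambda^l|^2=(d-1)R^2+4\beta s .
\end{equation}
By \eqref{RJ}, for every integer $s$,
$$
\Big(R+\sum_i\lambda_i^l\Big)^2-d\big(R^2+|\lambda^l|^2\big)=4s(s+R-J)\ge0 .
$$
So the strictly concave symmetric function $R+\sum_i\lambda_i-\sqrt{d(R^2+|\lambda|^2)}$ is nonnegative at the vertices of the cube $[\beta-1,\beta+1]^d$. It is therefore positive inside the cube. If $K<K_d$, choose $\theta>0$ with $[\theta,\theta K]\subset(\beta-1,\beta+1)$. Then $\gamma=R/\theta$ has the required property.
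\end{proof}

\section{Counterexamples}\label{sec5}

Points of $\bR^{d+1}$ are written as $h=(h_0,\dots,h_d)$, and $e_0,\dots,e_d$ is the standard basis. For diagonal $a$ we have $L_au=(1,a^{11},\dots,a^{dd})\cdot Au$, where
$$
Au=(A_0u,\dots,A_du)=(-\partial_t^\alpha u,D_{11}u,\dots,D_{dd}u).
$$
\emph{Laminates} are finitely supported probability measures on $\bR^{d+1}$, defined recursively as follows. Each Dirac mass is a laminate. If $\nu'$ and $\nu''$ are laminates whose barycenters differ in at most one coordinate, then $\theta\nu'+(1-\theta)\nu''$ is a laminate for all $\theta\in(0,1)$.

For a nonempty finite set $\cW\subset(0,\infty)^{d+1}$, let
$$
Z=\Big\{h:\ \min_{w\in\cW}w\cdot h\le0\le\max_{w\in\cW}w\cdot h\Big\}.
$$
This is the union of the hyperplanes $w^\perp$ over $w\in\conv\cW$.

\begin{proposition}\label{prop}
There is a diagonal coefficient $a=a_\cW$ such that $(1,a^{11},\dots,a^{dd})$ is everywhere proportional to an element of $\cW$ and the following holds. If \eqref{est} is true for some $p\in(1,\infty)$, then there is a function $\Phi:\bR^{d+1}\to\bR$, concave in each variable separately, with
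\begin{equation}\label{Phi}
\Phi(sh)=|s|^p\Phi(h)\ \text{ for }s\in\bR,\qquad\Phi>0\ \text{ on }Z\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
We may normalize the elements of $\cW$ so that $w_0=1$. A laminate with a given number of atoms is described by a point of a Euclidean space, namely by its atoms and weights. So we can choose a countable family which is dense, in this sense, among the laminates with barycenter $0$. Let $\nu_1,\nu_2,\dots$ list each member of this family infinitely often.

Take disjoint open cubes $C_l\subset B_1$, and set $Q_l=(0,T)\times C_l$. Lemma \ref{lem:real} gives $u_l\in C_0^\infty(Q_l)$ and a function $F_l$ on $Q_l$ with distribution $\nu_l$ such that
$$
\|Au_l-F_l1_{Q_l}\|_q+\|u_l\|_q\le l^{-1}|Q_l|^{1/q}
$$
for $q=l$. These functions vanish outside $Q_l$, so by H\"older's inequality the same bound holds for $1\le q\le l$. On $Q_l$, let $(1,a^{11},\dots,a^{dd})$ be the first element $w$, in a fixed ordering of $\cW$, which minimizes $|w\cdot F_l|$. Elsewhere, let it be a fixed element of $\cW$.

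Suppose that \eqref{est} holds. We apply it to $u_l$, divide by $|Q_l|^{1/p}$, and let $l\to\infty$ with $\nu_l$ fixed. We find a constant $N_1$ such that
$$
\int V\,d\nu\le0,\qquad\text{where }V(h)=|h|^p-N_1\min_{w\in\cW}|w\cdot h|^p,
$$
for all $\nu$ in our family. By density, this holds for all laminates with barycenter $0$.

Let $\Phi(h)$ be the supremum of $\int V\,d\nu$ over the laminates with barycenter $h$. Then $\Phi\ge V$, $\Phi(0)=0$, and $\Phi$ is separately concave and has the required homogeneity. If $\Phi$ were $+\infty$ at one point, it would be $+\infty$ on all coordinate lines through that point, and hence everywhere. Thus $\Phi$ is finite.

Finally, let $h\in Z$. Then $h$ lies on a segment parallel to $e_0$ whose endpoints have the form $h-(w\cdot h)e_0$ with $w\in\cW$. At these endpoints $V=|\cdot|^p$. By the concavity of $\Phi$ and the convexity of $|\cdot|^p$ on the segment, $\Phi(h)\ge|h|^p$.
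\end{proof}

In the next two lemmas, $\Phi$ is a separately concave function satisfying \eqref{Phi}.

\begin{lemma}\label{lem:Phi}
(i) For each $h$, there is $\xi\in\bR^{d+1}$ such that $\xi\cdot h=p\Phi(h)$ and
$$
\Phi(h+se_i)\le\Phi(h)+s\xi_i\quad\text{for all $s\in\bR$ and all $i$.}
$$

(ii) We have $\Phi\le0$ on $[0,\infty)^{d+1}$.

(iii) Let $h$ have at least two nonzero coordinates. For each $i$ with $h_i\ne0$, let $w^i\in\conv\cW$ satisfy $h_i\,(w^i\cdot h)>0$, and set
$$
\kappa=\sum_{i:\,h_i\ne0}\frac{w^i_ih_i}{w^i\cdot h}.
$$
If $h\in[0,\infty)^{d+1}$, then $p>\kappa$. If $h$ has coordinates of both signs, then $p<\kappa$.
\end{lemma}

\begin{proof}
(i) A finite separately concave function is locally Lipschitz. At points of differentiability we take $\xi=\nabla\Phi(h)$ and use Euler's identity. At other points we take a limit of such gradients.

(ii) Since $\Phi$ is even and concave on each axis, $\Phi(se_i)\le\Phi(0)=0$. Suppose that $h\in[0,\infty)^{d+1}\setminus\{0\}$ and $\Phi(h)\le0$. For any $i$ and any $w\in\cW$, the number $\tau=w\cdot h/w_i$ is positive, and $\Phi(h-\tau e_i)\ge0$. By concavity, $\Phi(h+se_i)\le0$ for all $s\ge0$. We obtain (ii) by raising one coordinate at a time.

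(iii) Let $\tau_i=w^i\cdot h/w^i_i$. Then $h-\tau_ie_i\in Z\setminus\{0\}$, so (i) gives $\tau_i\xi_i<\Phi(h)$. We multiply by $h_i/\tau_i>0$ and sum to get $(\kappa-p)\Phi(h)>0$. In the first case $\Phi(h)\le0$ by (ii). In the second case the numbers $w^i\cdot h$ take both signs, so $h\in Z$ and $\Phi(h)>0$.
\end{proof}

We will compare $\Phi$ with the quadratic form
$$
P(h)=\sum_{i<j}h_ih_j,
$$
which is affine in each variable. The next lemma is the main step in the proof of Theorem \ref{thm:plane} (ii).

\begin{lemma}\label{lem:three}
Choose three of the coordinates and label them $0,1,2$ modulo $3$. There are no $c_0,c_1,c_2>0$ and $w^0,w^1,w^2\in\conv\cW$ such that the numbers $y^i_j=(c_jw^i_j)^{1/2}$ satisfy
$$
y^i_i=y^i_{i+1}+y^i_{i+2},\qquad i=0,1,2 .
$$
\end{lemma}

\begin{proof}
Suppose that they exist. We restrict $\Phi$ to the three chosen coordinates and replace $h_j$ by $c_jh_j$. In this way we may work in $\bR^3$ with $c_j=1$. Define $g^i\in\bR^3$ by
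$$
g^i_i=-1/y^i_i,\qquad g^i_j=1/y^i_j\quad(j\ne i).
$$
The hypothesis gives $w^i\cdot g^i=0$ and $P(g^i)=0$. In particular, $\Phi$ is positive on the nonzero multiples of $g^i$.

{\em Step 1: a cycle of three splittings.} Let $\rho_0,\rho_1,\rho_2$ be either all positive or all in $(-1,0)$, and suppose that $\Lambda=\rho_0\rho_1\rho_2$ satisfies $|\Lambda|<1$. Listing the coordinates in the order $(i,i+1,i+2)$, we define
$$
z^i=\Big(-\frac{\rho_i}{1+\rho_i},\ \rho_i,\ 1\Big),\qquad v^i=(\rho_i\rho_{i+2},\ \rho_i,\ 1).
$$
In the same order, $v^{i+1}/\rho_{i+1}=(1/\rho_{i+1},\ \rho_i,\ 1)$. These three points lie on a line parallel to $e_i$, and $z^i$ is the only zero of $P$ on this line. In the positive and the negative case, respectively,
\begin{equation}\label{order}
-\frac{\rho_i}{1+\rho_i}<\rho_i\rho_{i+2}<\frac1{\rho_{i+1}},
\qquad\qquad
\frac1{\rho_{i+1}}<\rho_i\rho_{i+2}<-\frac{\rho_i}{1+\rho_i}.
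\end{equation}
Hence, for some $\theta_i\in(0,1)$,
$$
v^i=\theta_i\,v^{i+1}/\rho_{i+1}+(1-\theta_i)z^i .
$$
It follows that $0\ne P(v^i)=\theta_i\rho_{i+1}^{-2}P(v^{i+1})$, and therefore $\theta_0\theta_1\theta_2=\Lambda^2$.

Assume now that $\Phi(z^i)>0$ for all $i$. By concavity, $\Phi(v^i)>\theta_i|\rho_{i+1}|^{-p}\Phi(v^{i+1})$. Going once around the cycle, we get $\Phi(v^0)>|\Lambda|^{2-p}\Phi(v^0)$, that is,
\begin{equation}\label{cycle}
(2-p)\,\Phi(v^0)>0 .
\end{equation}

{\em Step 2: $p>2$.} Take $\rho_i=g^i_{i+1}/g^i_{i+2}>0$. Then $z^i$ is a multiple of $g^i$. Exchanging the labels $1$ and $2$ replaces $\Lambda$ by $1/\Lambda$, so we may assume that $\Lambda\le1$. If $\Lambda<1$, then \eqref{cycle} and Lemma \ref{lem:Phi} (ii) give $p>2$.

If $\Lambda=1$, then $h=(\rho_0\rho_2,\rho_0,1)$ satisfies $h_{i+1}/h_{i+2}=\rho_i$ for all $i$. Thus $h-\tau_ie_i$ is a multiple of $g^i$, where $\tau_i=w^i\cdot h/w^i_i$. It follows that $P(h)=\tau_i\partial_iP(h)$, and so $\sum_ih_i/\tau_i=2$ by Euler's identity. Lemma \ref{lem:Phi} (iii) again gives $p>2$.

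{\em Step 3: $p<2$.} This time take
$$
\rho_i=g^{i+1}_{i+1}/g^{i+1}_{i+2}=-y^{i+1}_{i+2}/y^{i+1}_{i+1}\in(-1,0).
$$
Then $z^i$ is a multiple of $g^{i+1}$. By \eqref{order}, there are $s,s'>0$ such that
$$
v^0=z^0-se_0,\qquad v^0/\rho_0=z^2-s'e_2 .
$$
Since $w^1\cdot z^0=w^0\cdot z^2=0$ and $\rho_0<0$, we obtain $w^1\cdot v^0<0<w^0\cdot v^0$. Hence $v^0\in Z$ and $\Phi(v^0)>0$. Now \eqref{cycle} gives $p<2$, which contradicts Step 2.
\end{proof}

In each of the remaining proofs we specify $\cW$ and take $a=a_\cW$. We then suppose that \eqref{est} holds for some $p\in(1,\infty)$, and let $\Phi$ be given by Proposition \ref{prop}.

\begin{proof}[Proof of Theorem \ref{thm:plane} (ii)]
There are $(\lambda_1,\lambda_2)$ and $(\mu_1,\mu_2)$ in $\cS$ with
$$
\sqrt{\lambda_1}-\sqrt{\lambda_2}\ge\sqrt{\mu_1}+\sqrt{\mu_2}=:c .
$$
Let $\cW=\{(1,\mu_1,\mu_2),(1,\lambda_1,\lambda_2),(1,\lambda_2,\lambda_1)\}$. The segment from $(\lambda_1,\lambda_2)$ to $(\lambda_2,\lambda_1)$ contains a point $(\lambda_1',\lambda_2')$ with $\sqrt{\lambda_1'}-\sqrt{\lambda_2'}=c$. The vectors
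$$
w^0=(1,\mu_1,\mu_2),\quad w^1=(1,\lambda_1',\lambda_2'),\quad w^2=(1,\lambda_2',\lambda_1')
$$
and the numbers $c_0=c^2$, $c_1=c_2=1$ contradict Lemma \ref{lem:three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ratio} (ii)]
For $d=2$, we apply Theorem \ref{thm:plane} (ii) with $\cS=\{(1,1),(9,1)\}$.

For $d\ge3$, let $\cW=\{1\}\times\{1,K_d\}^d$. By averaging, we may assume that $\Phi$ is symmetric in $h_1,\dots,h_d$. We first show that $p>2$.

Recall $R$, $m$, and $\lambda^l$ from Section \ref{sec4}. Set $\eta=R-\beta=(R-J)/d$, so that $|\eta|<1$ by \eqref{RJ}. Define
$$
h^l=(0,\,R-\lambda^l_1,\dots,R-\lambda^l_d),\qquad\phi_l=\Phi(h^l),\qquad P_l=P(h^l).
$$
The vector $h^l$ has $l$ entries equal to $\eta-1$ and $d-l$ entries equal to $\eta+1$. By \eqref{sums}, $\sum_i\lambda_i^mh^m_i=0$. Hence $h^m\in Z$ and $\phi_m>0$. The same formulas give
$$
P_l=2(m-l)(m-l+\beta),
$$
so that $P_l>0$ for $l<m$ and $P_m=0$.

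We apply Lemma \ref{lem:Phi} (i) at $h^l$, with $s=-2$ for the positive entries and $s=2$ for the negative entries. For $0\le l<m$ this yields
$$
2p\,\phi_l\le(d-l)(1+\eta)(\phi_l-\phi_{l+1})+l(1-\eta)(\phi_l-\phi_{l-1}),
$$
where the last term is absent if $l=0$. The numbers $P_l$ satisfy the same relation with equality and with $2$ in place of $p$. Setting $\omega_l=\phi_{l+1}P_l-\phi_lP_{l+1}$ and $\omega_{-1}=0$, we obtain
$$
(d-l)(1+\eta)\,\omega_l\le l(1-\eta)\,\omega_{l-1}+2(2-p)\phi_lP_l .
$$
Suppose that $p\le2$. If $l<m$, $\omega_{l-1}\le0$, and $\phi_l\le0$, then $\omega_l\le0$, and so $\phi_{l+1}\le\phi_lP_{l+1}/P_l\le0$. Since $\phi_0\le0$ by Lemma \ref{lem:Phi} (ii), induction gives $\phi_m\le0$. This is a contradiction, and hence $p>2$.

If $d=3$, then $K_d=4$. The vectors $(1,4,1,1)$, $(1,1,4,1)$, and $(1,1,1,4)$ contradict Lemma \ref{lem:three}, applied to the three spatial coordinates with $c_j=1$.

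If $d=4$, then $K_d=3$. Take $h=(0,1,1,-1,-1)$. For $i\ge1$, let $w^i$ have the entry $3$ at the index $j\ne i$ with $h_j=h_i$, and the entry $1$ elsewhere. Then $w^i\cdot h=2h_i$ and $\kappa=2$. Lemma \ref{lem:Phi} (iii) gives $p<2$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We take $\gamma=1$. Note that Assumption \ref{ass} is unchanged when $\hat a$ is multiplied by a positive number.

(i) Let $b=\diag(1,2,\dots,2)$, and let $\cW$ consist of
$$
w^0=(1+k,1-k,2,\dots,2),\qquad w^1=(1-k,1+k,2,\dots,2).
$$
For $X=\diag w^i$, we have $[\hat b,\hat b]=[X,\hat b]=2$ and $[X,X]=2-2k^2$. Thus Assumption \ref{ass} $(k)$ holds. Lemma \ref{lem:Phi} (iii) with $h=e_0+e_1$ gives $p>1+k$. With $h=e_0-e_1$, it gives $p<1+1/k$.

(ii) Let $h=(1,\dots,1)$, and let $\cW$ consist of the vectors $w^i=(d-k)h+(d+1)ke_i$, $0\le i\le d$. Then
$$
w^i\cdot h=d(d+1),\qquad|w^i|^2=d(d+1)(d+k^2),\qquad w^i_i=d(1+k).
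$$
Thus \eqref{cordes} holds, and Lemma \ref{lem:Phi} (iii) gives $p>1+k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $s=\sqrt K$, $\gamma=s+1$, and $b=sI$. Then
$$
2[\hat b,\hat b]=(3s-1)(s+1),\qquad2[\hat a,\hat b]=(s+1)(s-1+\tr a)>0,
$$
and $1-k^2=(3s-1)(3-s)/(s+1)^2$. So Assumption \ref{ass} $(k)$ becomes
$$
2(s+1)[\hat a,\hat a]-(3-s)(s-1+\tr a)^2\ge0 .
$$
This condition involves only the eigenvalues of $a$, and by \eqref{ball} it is convex. It suffices to check it at the vertices of $[1,K]^2$. By \eqref{heron}, the left-hand side vanishes at $(1,1)$, $(K,1)$, and $(1,K)$, and it equals $4(s+1)^2(s-1)^3$ at $(K,K)$. Theorem \ref{thm:range} gives the first assertion.

For the second assertion, let $\cW$ consist of $w^0=(1,1,1)$, $w^1=(1,K,1)$, and $w^2=(1,1,K)$. Lemma \ref{lem:Phi} (iii), applied with $h=(s-1,1,1)$ and with $h=(0,1,-1)$, gives
$$
1+k=\frac{3s-1}{s+1}<p<\frac{2K}{K-1}=1+\frac1k+\frac k4 .
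$$
This proves the corollary.
\end{proof}

\appendix

\section{Realization of laminates}

The distribution of a function on a box is taken with respect to the normalized Lebesgue measure.

\begin{lemma}\label{lem:real}
Let $\nu$ be a laminate with barycenter $\bar h$, let $Q\subset\bR^d_T$ be a product of bounded open intervals, and let $q\in[1,\infty)$ and $\varepsilon>0$. Then there are $u\in C_0^\infty(Q)$ and a measurable function $F:Q\to\bR^{d+1}$ with distribution $\nu$ such that
$$
\|Au-(F-\bar h)1_Q\|_q+\|u\|_q\le\varepsilon .
$$
\end{lemma}

\begin{proof}
We write $x_0=t$, and set $s_0(\omega)=-(\mathrm i\omega)^\alpha$ and $s_j(\omega)=-\omega^2$ for $j\ge1$.

{\em Step 1: a single oscillation.} Let $\zeta\in C_0^\infty(Q)$ and $0\le j\le d$, and set $\phi_\omega=\zeta e^{\mathrm i\omega x_j}/s_j(\omega)$. We claim that
\begin{equation}\label{osc}
\|A\phi_\omega-\zeta e^{\mathrm i\omega x_j}e_j\|_q+\|\phi_\omega\|_q\to0\quad\text{as }|\omega|\to\infty .
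\end{equation}
All of these functions vanish outside a fixed bounded subset of $\bR^d_T$, so it is enough to prove uniform convergence. For $l\ne j$, we have $A_l\phi_\omega=e^{\mathrm i\omega x_j}A_l\zeta/s_j(\omega)\to0$. If $A_j$ is a differential operator, the $j$-th component is handled by the Leibniz rule. If $j=0$ and $\alpha<1$, we use the formula
$$
\partial_t^\alpha\phi(t)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\frac{\phi(t)-\phi(t-r)}{r^{1+\alpha}}\,dr,
$$
valid for smooth $\phi$ vanishing for $t\le0$. The right-hand side maps $e^{\mathrm i\omega t}$ to $(\mathrm i\omega)^\alpha e^{\mathrm i\omega t}$. Therefore
$$
\partial_t^\alpha(\zeta e^{\mathrm i\omega t})-(\mathrm i\omega)^\alpha\zeta e^{\mathrm i\omega t}
=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty e^{\mathrm i\omega(t-r)}\,\frac{\zeta(t,x)-\zeta(t-r,x)}{r^{1+\alpha}}\,dr .
$$
This is bounded uniformly in $\omega$, $t$, and $x$, and \eqref{osc} follows.

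{\em Step 2: induction.} If $\nu$ is a Dirac mass, we take $u=0$. Suppose that $\nu=\theta\nu'+(1-\theta)\nu''$, that the lemma holds for $\nu'$ and $\nu''$, and that their barycenters $h'$ and $h''$ agree except in the $j$-th coordinate. Let $\chi$ be the $1$-periodic function equal to $h_j'-\bar h_j$ on $(0,\theta)$ and to $h''_j-\bar h_j$ on $(\theta,1)$. It has mean zero. If $(c,c+\ell)$ is the $j$-th side of $Q$, we set $\chi_n=\chi(n(x_j-c)/\ell)$ for positive integers $n$.

Approximate $\chi$ in $L_q(0,1)$ by a real trigonometric polynomial $\tilde\chi$ with mean zero. Then approximate $1_Q$ in $L_q$ by a real function $\zeta\in C_0^\infty(Q)$. We can arrange that $\|\zeta\tilde\chi_n-1_Q\chi_n\|_q\le\varepsilon/4$ for all $n$. Applying \eqref{osc} to each term of $\tilde\chi$ and taking real parts, we obtain, for large $n$, a function $u_0\in C_0^\infty(Q)$ with
$$
\|Au_0-1_Q\chi_ne_j\|_q+\|u_0\|_q\le\varepsilon/2 .
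$$

Up to a null set, $Q$ is the union of $2n$ boxes, on which $\bar h+\chi_ne_j$ is alternately equal to $h'$ and $h''$. The boxes of the first kind have total measure $\theta|Q|$. On each box we apply the induction hypothesis, with $\nu'$ or $\nu''$ respectively, and with $\varepsilon/(4n)$ in place of $\varepsilon$. This defines $F$ on $Q$. The sum of $u_0$ and the $2n$ functions so obtained is the required function $u$.
\end{proof}

\end{document}
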